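\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{col}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}

\begin{document}

\title{Free-by-cyclic groups are purely finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A countable group is \emph{purely finite field} (PFF) if it has unitary representations with finite image that converge strongly to its regular representation. We prove that every free-by-cyclic group $F_n\rtimes\Z$ is PFF, answering a question of Gao, Kunnawalkam Elayavalli and Mj. More generally, if a finitely generated group $N$ virtually embeds in a right-angled Artin group, then every extension of $N$ by a virtually polycyclic group is PFF. The proof has a step resembling the Toeplitz method of Gao, Kunnawalkam Elayavalli, Manzoor and Patchell. It also gives PFF for the following groups:
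\begin{enumerate}
\item Extensions of $F_n$ by a PFF group whose image in $\Out(F_n)$ has no nonabelian free subgroup.
\item Fundamental groups of all virtually fibered $3$-manifolds, including graph manifolds with no nonpositively curved metric.
\item Ascending HNN extensions of $F_n$ that are nonsingular on homology, including the nonlinear one-relator group of Dru\c{t}u and Sapir.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Strong convergence and mapping tori}

Let $G$ be a countable group with left regular representation $\lambda_G$. Finite dimensional unitary representations $\pi_L$ of $G$ \emph{converge strongly} if their normalized characters tend to $0$ at every $g\neq 1$ and
\[
\lim_{L\to\infty}\|\pi_L(z)\|=\|\lambda_G(z)\|\qquad\text{for all }z\in\C[G].
\]
The group is \emph{purely matricial field} (PMF) if such a sequence exists. It is \emph{purely finite field} (PFF) if the $\pi_L$ can be chosen with finite image. Thus PFF is a form of residual finiteness that remembers the reduced $C^*$-norm. It is strictly stronger than residual finiteness, since $SL_4(\Z)$ is not even PMF \cite{MdlS}. The survey \cite{Magee} describes applications to spectral gaps and operator algebras.

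Free groups are PMF by Haagerup and Thorbj{\o}rnsen \cite{HT}, and PFF by Bordenave and Collins \cite{BC}. Louder and Magee treated limit groups \cite{LM}. Magee and Thomas proved PMF for right-angled Artin groups (RAAGs) \cite{MT}. Gao, Kunnawalkam Elayavalli, Manzoor and Patchell \cite{GKMP} then proved PFF for all virtually special groups. They approximate an amalgam $G*_H(H\times\Z)$ using finite quotients that separate $H$, and they control norms through the relation $T^*aT=E(a)$ in a Toeplitz--Pimsner algebra. That method was developed further in \cite{GK}.

A mapping torus $F_n\rtimes_\varphi\Z$ raises a different difficulty. Each of its representations restricts to a representation $\rho$ of $F_n$ with $\rho\circ\varphi\cong\rho$. So a good representation of $F_n$ is not enough: one needs a finite $\varphi$-orbit consisting \emph{entirely} of good representations.

If the mapping torus is hyperbolic, it is virtually special \cite{HW,Agol}, and \cite{GKMP} applies. Gersten's example \cite{Gersten} shows that free-by-cyclic groups need not be virtually special. Gao, Kunnawalkam Elayavalli and Mj \cite[Theorems 1.3 and 1.4]{GKM} handled automorphisms that fix a free factor and multiply the remaining basis elements by elements of that factor. They obtained PMF for these, and PFF for a subfamily containing Gersten's group. They asked whether all free-by-cyclic groups are PFF, and noted that even the polynomially growing case was unsettled. To our knowledge, PMF was also open in this generality.

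\subsection{Main results}

We answer this question as a special case of the following theorem.

\begin{thm}\label{main}
Let $N$ be a finitely generated group. A group $G$ is PFF in each of the following cases.
\begin{enumerate}
\item[(a)] A finite index subgroup of $N$ embeds in a RAAG, and $N$ is a normal subgroup of $G$ with $G/N$ virtually polycyclic.
\item[(b)] $N$ embeds in a RAAG, $\varphi:N\to N$ is an injective endomorphism that is bijective on $H_1(N;\Q)$, and
\[G=\langle N,t\mid txt^{-1}=\varphi(x)\text{ for }x\in N\rangle.\]
\end{enumerate}
\end{thm}

The extension in (a) need not split. No assumption is made on the growth of the monodromy, and it need not preserve any splitting of $N$.

\begin{col}\label{fbc}
For every $n$ and every $\varphi\in\Aut(F_n)$, the group $F_n\rtimes_\varphi\Z$ is PFF.
\end{col}

Free-by-free groups are also asked about in \cite{GKM}. We settle the case in which the monodromy is small.

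\begin{col}\label{fbq}
Let $1\to F_n\to G\to Q\to1$ be exact, with $n\geq2$ and $Q$ a PFF group. If the image of $Q$ in $\Out(F_n)$ contains no nonabelian free subgroup, then $G$ is PFF.
\end{col}

The $3$-manifolds covered by \cite{GKMP} are the nonpositively curved ones. The mapping torus of a Dehn twist about an essential curve on a closed hyperbolic surface is not of this kind \cite{KL}. The next corollary includes it. It also includes a group that is not linear \cite{DS}.

\begin{col}\label{examples}
The fundamental group of every compact $3$-manifold that virtually fibers over the circle is PFF. So is $\langle a,t\mid t^2at^{-2}=a^2\rangle$.
\end{col}

\subsection{Comments to the reader}

\subsection*{Scope}
We do not settle free-by-free groups in general, nor the pure braid group on four strands, which is singled out in \cite{GKM}. Our argument needs the orbits of the monodromy on certain characters to be short, and we have no such bound when the monodromy contains a free group. We also do not know whether the homological assumption in (b) can be removed.

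\subsection*{Concreteness of the models}
The representations are monomial. Each is induced from a single random character, with values in the $p$-th roots of unity, of a normal subgroup of $p$-power index in the fiber. In case (a) we take $p=2$, so the matrices are signed permutation matrices. No earlier strong convergence theorem is used in the proof of Theorem \ref{main}.

\subsection*{Insights into Theorem \ref{main}}
In outline, our argument resembles that of \cite{GKMP}. First pass to a finite quotient that separates the relevant centralizers. Next attach a new variable to each of their cosets. Then use the orthogonality of creation operators, which is forced by separation, to bound norms.

In \cite{GKMP} the new variables are eventually modeled by large random matrices, and we have no control over the $\varphi$-orbit of such a model. We use commuting variables in $\Z/p$ instead. After replacing $\varphi$ by a power, it acts on these variables by a \emph{unipotent} matrix over $\F_p$. A unipotent matrix of size $r$ has order at most $pr$. So the orbits have only polynomial length, and a union bound over a whole orbit becomes possible.

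Commuting variables do not satisfy the Toeplitz relations exactly. In a Toeplitz algebra, the creation operators $T_v$ of words of a given length have orthogonal ranges. Here a weaker statement survives: on states with at most $\ell$ particles, $\sum_vT_vT_v^*$ is bounded by a polynomial in $\ell$. This suffices when $\ell$ is polynomial in the separation radius $L$. A trace estimate needs $\ell$ to be about $L$ times the logarithm of the dimension. We therefore construct separating $p$-quotients of order only $\exp(O(L^3))$. Fell absorption then carries the norm bound from the fiber to the whole group, in the spirit of \cite{GKMP,GKM}.

\subsection*{Note to the reader}
Several other ingredients have earlier sources. Random signs were introduced by Bilu and Linial \cite{BL}. Mohanty, O'Donnell and Paredes \cite{MOP} showed that a random signing of a regular graph is nearly Ramanujan once short cycles are controlled on a roughly doubly logarithmic scale. Corollary \ref{count} is an analogue of their path count. The row and column factorization in Theorem \ref{toeplitz} goes back to Haagerup \cite{Haagerup} and Buchholz \cite{Buchholz}; see \cite{CHR} for graph products. Removing a polynomial loss by taking powers is as in \cite{LM}. Lemma \ref{quotient} is a variant of the Magnus embedding. The unipotence in Lemma \ref{unipotent} is classical, and is the usual reason that mapping tori are virtually residually $p$ (see \cite{AF}).

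\section{Proof of main result}

Fix a prime $p$ and a finite simple graph with vertex set $S$, in which no vertex is adjacent to all the others. Let $\st(s)$ consist of $s$ and its neighbors. Put
\[
W=\langle S\mid s^p=1,\ st=ts\text{ for adjacent }s,t\rangle,\qquad W_s=\langle\st(s)\rangle .
\]
A \emph{syllable of type $s$} is a nontrivial power of $s$. Let $|w|$ be the least number of syllables in a word for $w$, and call such a word \emph{reduced}. Put $B_L=\{w\in W:|w|\leq L\}$.

We use Green's normal form theorem \cite{Green}. A word is reduced exactly when any two syllables of the same type $s$ are separated by a syllable whose type is outside $\st(s)$. Two reduced words for the same element differ by interchanges of consecutive syllables of adjacent types. Every word can be made reduced by such interchanges and by merging consecutive syllables of the same type.

Every RAAG on a finite graph embeds in such a group $W$, for any $p$. Indeed, replace each vertex $v$ by two nonadjacent vertices $v',v''$, each joined to both copies of every neighbor of $v$. The resulting $W$ is a graph product of copies of $\Z/p*\Z/p$. Each $v'v''$ has infinite order, so $v\mapsto v'v''$ is injective by the normal form theorem for graph products.

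Words act from right to left. For a reduced word $w=\sigma_n\cdots\sigma_1$, partially order the syllables by the transitive closure of the following relation: $\sigma_i\prec\sigma_j$ if $i<j$ and their types are equal or nonadjacent. The reduced words for $w$ are the linear extensions of this order. Syllables of the same type are comparable. If one syllable covers another, then their types are distinct and nonadjacent.

Let $u_\sigma$ be the product of the syllables strictly below $\sigma$. Call $u\in W$ \emph{$s$-minimal} if no maximal syllable of $u$ has its type in $\st(s)$. Then $u_\sigma$ is $s$-minimal whenever $\sigma$ has type $s$.

\begin{defn}\label{walls}
Let $\theta:W\to P$ be a group homomorphism. A \emph{wall} is a pair $[s,g]=(s,\theta(W_s)g)$ with $s\in S$ and $g\in P$. A \emph{configuration} is a pair $(g,f)$, where $g\in P$ and $f$ is a finitely supported function from the walls to $\Z/p$. A wall is \emph{occupied} if $f$ is nonzero there. The formula
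\[
s\cdot(g,f)=(\theta(s)g,\ f+1_{[s,g]})
\]
defines an action of $W$ on configurations, because $[s,\theta(t)g]=[s,g]$ for $t\in\st(s)$. Let $\Pi$ be the associated unitary representation. Let $Q_\ell$ be the projection onto the span of the configurations with at most $\ell$ occupied walls.

We say that $\theta$ is \emph{$L$-separating} if, for all $s\in S$ and $w\in B_{2L}$, the condition $\theta(w)\in\theta(W_s)$ implies $w\in W_s$.
\end{defn}

Apply a reduced word to $(g,f)$, and let $\sigma=s^k$ be one of its syllables. The product of the syllables to the right of $\sigma$ lies in $W_su_\sigma$. So $\sigma$ adds $k$ to the value at the wall $[s,\theta(u_\sigma)g]$. We say that $\sigma$ \emph{crosses} this wall.

\begin{lem}\label{words}
\;
\begin{enumerate}
\item Factorizations $w=vu$ with $|w|=|v|+|u|$ correspond bijectively to lower sets of syllables of $w$. There are at most $(|w|+1)^{|S|}$ of them.
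\item Each coset $W_su$ has exactly one $s$-minimal element, which is its shortest element.
\item Suppose $\theta$ is $L$-separating and $g\in P$. Distinct $s$-minimal elements $u\in B_L$ give distinct walls $[s,\theta(u)g]$. In particular, the syllables of any $w\in B_L$ cross distinct walls.
\item An element $u\in W$ is determined by the set $\{\sigma u_\sigma:\sigma\text{ a maximal syllable of }u\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A lower set can be moved to the right end of a reduced word. Conversely, reduced words for $v$ and $u$ concatenate to a reduced word for $w$. A lower set is determined by how many syllables of each type it contains, and these numbers depend only on $u$. This gives the bijection and the bound.

(2) A shortest element is $s$-minimal, since otherwise a maximal syllable could be deleted. Now let $u$ be $s$-minimal and $h\in W_s$. If the concatenation of reduced words for $h$ and $u$ were not reduced, some maximal syllable of $u$ would have the same type as a syllable of $h$. This type lies in $\st(s)$, which is impossible. So $|hu|=|h|+|u|$, and uniqueness follows.

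(3) If $u,u'\in B_L$ give the same wall, then $\theta(u'u^{-1})\in\theta(W_s)$. Hence $u'u^{-1}\in W_s$, and $u=u'$ by (2). For the last assertion, note that syllables $\sigma\prec\sigma'$ of the same type have $|u_\sigma|<|u_{\sigma'}|$.

(4) Use Definition \ref{walls} with $\theta=\mathrm{id}_W$, which is $L$-separating for every $L$. Write $u\cdot(1,0)=(u,c_u)$. By (3), every nontrivial element of $W$ changes the value at some wall. If $c_u=c_{u'}$, then $u'u^{-1}$ sends $(u,c_u)$ to $(u',c_u)$, so $u=u'$. Thus $c_u$ determines $u$. Every syllable of $u$ lies below or equals a maximal one. So the support of $c_u$ is the union of the supports of the functions $c_{\sigma u_\sigma}$ with $\sigma$ maximal, and $c_u$ agrees with each of them on its support.
\end{proof}

The next estimate plays a role similar to that of the Toeplitz--Pimsner isomorphism theorem in \cite{GKMP}. Its constant does not depend on $P$.

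\begin{thm}\label{toeplitz}
Let $\theta$ be $L$-separating, and let $x\in\C[W]$ be supported in $B_L$. Then for every $\ell\geq0$,
\[
\|Q_\ell\Pi(x)Q_\ell\|\leq\big((1+p\ell)(L+1)\big)^{|S|}\,\|x\|_2 .
\]
\end{thm}

\begin{proof}
For $u\in B_L$, let $a_u$ be the projection onto the span of the configurations $(g,f)$ such that every \emph{maximal} syllable of $u$, starting from $g$, crosses a wall occupied in $f$. For $v\in B_L$, let $b_v$ be the projection onto the span of those for which \emph{no} syllable of $v$ crosses an occupied wall. Define annihilation and creation operators by
\[
A_u=\Pi(u)a_u,\qquad T_v=\Pi(v)b_v.
\]
In particular $A_1=T_1=1$. We first claim that, for $w\in B_L$,
\begin{equation}\label{wick}
\Pi(w)=\sum_{\substack{w=vu\\ |w|=|v|+|u|}}T_vA_u .
\end{equation}
Fix a configuration $\omega$. Call a syllable of $w$ \emph{old} if the wall it crosses is occupied in $\omega$. Consider the factorization $w=vu$ given by a lower set $J$. The syllables of $w$ cross distinct walls, so applying $u$ does not change the value at any wall crossed by $v$. Therefore $T_vA_u\delta_\omega=\Pi(w)\delta_\omega$ if the maximal elements of $J$ are old and no syllable outside $J$ is old. Otherwise $T_vA_u\delta_\omega=0$. Exactly one lower set meets both conditions, namely the one generated by the old syllables. This proves \eqref{wick}.

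Next we claim that
\begin{equation}\label{rowcol}
\sum_{u\in B_L}Q_\ell A_u^*A_uQ_\ell\leq(1+p\ell)^{|S|},\qquad
\sum_{v\in B_L}Q_\ell T_vT_v^*Q_\ell\leq(1+p\ell)^{|S|}.
\end{equation}
We have $A_u^*A_u=a_u$, which is diagonal. So for the first inequality, fix $\omega$ with at most $\ell$ occupied walls and count the $u\in B_L$ with $a_u\delta_\omega=\delta_\omega$. Such a $u$ has at most one maximal syllable $\sigma$ of each type. By Lemma \ref{words}(3), the element $\sigma u_\sigma$ is determined by the exponent of $\sigma$ and the occupied wall that it crosses. So there are at most $1+p\ell$ possibilities for each type, including the absence of such a syllable. By Lemma \ref{words}(4), these choices determine $u$.

For the second inequality, suppose $v$ crosses only unoccupied walls when applied to $\omega$. These walls are all occupied in $v\omega$, and $v^{-1}$ crosses the same walls when applied to $v\omega$. Hence $T_vT_v^*\leq a_{v^{-1}}$, and the first inequality applies.

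Finally, let $c$ be the scalar matrix indexed by $B_L\times B_L$ with $c_{vu}=x(vu)$ if $|vu|=|v|+|u|$, and $c_{vu}=0$ otherwise. By \eqref{wick},
\[
Q_\ell\Pi(x)Q_\ell=\sum_{v,u}(Q_\ell T_v)\,c_{vu}\,(A_uQ_\ell).
\]
This is the product of a row, the matrix $c\otimes1$, and a column. The row and the column each have norm at most $(1+p\ell)^{|S|/2}$, by \eqref{rowcol}. The Hilbert--Schmidt norm of $c$ is at most $(L+1)^{|S|/2}\|x\|_2$, by Lemma \ref{words}(1).
\end{proof}

For any group $K$, write $\Phi(K)=K^p[K,K]$, so that $K/\Phi(K)=H_1(K;\F_p)$.

\begin{col}\label{count}
Let $\theta$ be $L$-separating, let $x\in\C[W]$ be supported in $B_L$, and let $m\geq1$. Then
\[
\sum_{w\in\Phi(\ker\theta)}\big|(x^*x)^m(w)\big|\leq\big(D\|x\|_2\big)^{2m},\qquad D=\big((1+2pmL)(L+1)\big)^{|S|}.
\]
\end{col}

\begin{proof}
Replacing the coefficients of $x$ by their absolute values does not decrease the left side or change the right side. So assume that they are nonnegative.

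An element $w\in\ker\theta$ sends $(1,f)$ to $(1,f+c_w)$, where $c_w$ does not depend on $f$. Thus $w\mapsto c_w$ is a homomorphism to an $\F_p$-vector space, and $\Phi(\ker\theta)$ fixes $\omega_0=(1,0)$. The left side is therefore at most $\langle\Pi(x^*x)^m\delta_{\omega_0},\delta_{\omega_0}\rangle$.

Each factor $\Pi(x)$ or $\Pi(x^*)$ changes the value at no more than $L$ walls. So we may insert $Q_\ell$, with $\ell=2mL$, on both sides of every factor. Now apply Theorem \ref{toeplitz}.
\end{proof}

We need separating quotients that are small and have short nilpotent length.

\begin{lem}\label{quotient}
There is a constant $C$, depending only on $W$, with the following property. For every $L\geq1$ there are a finite nonunital $\F_p$-algebra $J$ with
\[
J^{2L+1}=0,\qquad |J|\leq e^{CL^3},
\]
and an $L$-separating homomorphism $\theta:W\to1+J$. Moreover, $\theta(w)\neq1$ for every nontrivial $w\in B_{2L}$.
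\end{lem}

\begin{proof}
Put $d=2L+1$, and let $q$ be a power of $p$ to be chosen. Let $J$ be the algebra of $S\times S$ block matrices whose blocks are strictly upper triangular $d\times d$ matrices over $\F_q$. Then $J^d=0$.

For each ordered pair $(v,s)$ with $v\notin\st(s)$, choose a strictly upper triangular matrix $X_{vs}$. With $E_{vs}$ denoting matrix units, put
\[
Y_s=\sum_{v\notin\st(s)}E_{vs}\otimes X_{vs}\in J .
\]
We have $Y_sY_t=0$ whenever $s\in\st(t)$. Hence $\theta(s^k)=1+kY_s$ defines a homomorphism on $W$.

Let $e_s=E_{ss}\otimes1$. Then $e_sY_t=0$ for $t\in\st(s)$, so $e_s\theta(h)=e_s$ for all $h\in W_s$. For $\theta$ to be $L$-separating, it therefore suffices that
\begin{equation}\label{nonzero}
e_s\theta(w)\neq e_s\qquad\text{for all }s\in S\text{ and }w\in B_{2L}\setminus W_s .
\end{equation}

Fix such a pair $(s,w)$, and regard the entries of the $X_{vs}$ above the diagonal as indeterminates. Let $u\neq1$ be the $s$-minimal element of $W_sw$. Then $e_s\theta(w)=e_s\theta(u)$. Expand $\theta(u)$ along a reduced word. This shows that $e_s\theta(u)-e_s$ is the sum of the terms
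\[
k_j\cdots k_1\;E_{st_1}\otimes X_{st_j}X_{t_jt_{j-1}}\cdots X_{t_2t_1},
\]
taken over the nonempty chains of syllables $t_1^{k_1}\prec\dots\prec t_j^{k_j}$ for which consecutive members of the list $t_1,\dots,t_j,s$ are distinct and nonadjacent.

Take a chain of maximum length $j$ in $u$. It occurs in this sum, because its consecutive members are covering pairs and $u$ is $s$-minimal. In any chain of length $j$, the $i$-th member has height exactly $i$. Syllables of equal height are incomparable, so they have different types. Hence no other chain of length $j$ has the same list of types.

Since $j\leq2L=d-1$, we may look at the $(1,j+1)$ entry of the $(s,t_1)$ block. In it, the monomial
\[
(X_{st_j})_{1,2}\,(X_{t_jt_{j-1}})_{2,3}\cdots(X_{t_2t_1})_{j,j+1}
\]
comes only from the chosen chain. Its coefficient is $k_j\cdots k_1\neq0$. So this entry is a nonzero polynomial over $\F_p$ of degree at most $2L$.

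Multiply these polynomials over all pairs $(s,w)$. The product is nonzero and has degree at most $2L|S|(p|S|+1)^{2L}$. Let $q$ be the least power of $p$ exceeding this number. The product is then nonzero at some point with coordinates in $\F_q$, and this choice gives \eqref{nonzero}. We have $\log q=O(L)$ and $|J|\leq q^{|S|^2d^2}$, which gives the size bound.

Finally, suppose $w\in B_{2L}$ has a syllable of type $t$. There is a vertex $s\notin\st(t)$. Then $w\notin W_s$, so $\theta(w)\neq1$.
\end{proof}

The next lemma is the source of short orbits.

\begin{lem}\label{unipotent}
Let $N$ be a finitely generated group, and let $\alpha$ be an endomorphism of $N$ that induces the identity on $H_1(N;\F_p)$.
\begin{enumerate}
\item Let $J$ be an $\F_p$-algebra with $J^d=0$, and let $\psi:N\to1+J$ be a homomorphism. Then $\psi\circ\alpha^{p^a}=\psi$ whenever $p^a\geq d$.
\item Let $K$ be a normal subgroup of $p$-power index in $N$ with $\alpha(K)\subset K$. Put $V=K/\Phi(K)$. Then $\alpha$ induces an automorphism of $N/\Phi(K)$, and $\alpha^{p^a}$ is the identity on $V$ whenever $p^a\geq\dim V$.
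\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $I$ be the augmentation ideal of $\F_p[N]$. The map $\alpha$ is the identity on $I/I^2\cong H_1(N;\F_p)$. By multiplicativity, it is the identity on every $I^k/I^{k+1}$. So $(\alpha-1)^d=0$ on $\F_p[N]/I^d$. In characteristic $p$ we have $\alpha^{p^a}-1=(\alpha-1)^{p^a}$, so this map vanishes on $\F_p[N]/I^d$. The linear extension of $\psi$ sends $I$ into $J$, and therefore kills $I^d$.

(2) The group $\bar N=N/\Phi(K)$ is a finite $p$-group. So the augmentation ideal of $\F_p[\bar N]$ is nilpotent. Apply (1) to the map from $N$ into $\F_p[\bar N]$. It shows that $\alpha^{p^b}$ induces the identity on $\bar N$ for some $b$. In particular, $\alpha-1$ is nilpotent on $V$. Hence $(\alpha-1)^{\dim V}=0$ on $V$, which gives the last claim.
\end{proof}

We can now find whole orbits of good representations.

\begin{prop}\label{key}
Let $N\leq W$ be finitely generated. Let $\cA$ be a monoid of endomorphisms of $N$ that contains the inner automorphisms and acts by bijections on $H_1(N;\F_p)$. Assume that there are a finite set $\cF\subset\cA$ and elements $\alpha_1,\dots,\alpha_h\in\cA$ acting trivially on $H_1(N;\F_p)$, such that every element of $\cA$ has the form
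\begin{equation}\label{form}
\iota\circ\beta\circ\alpha_1^{a_1}\circ\dots\circ\alpha_h^{a_h},\qquad\iota\text{ inner},\ \beta\in\cF,\ a_i\geq0 .
\end{equation}
Then there are normal subgroups $K_L$ of $p$-power index in $N$, and characters $\chi_L$ of $V_L=K_L/\Phi(K_L)$, with the following properties.
\begin{enumerate}
\item Each nontrivial element of $N$ lies in only finitely many $K_L$.
\item Each $\alpha\in\cA$ induces an automorphism of $\bar N_L=N/\Phi(K_L)$ that preserves $V_L$.
\item For a character $\chi$ of $V_L$, let $\rho_\chi$ be $\Ind_{V_L}^{\bar N_L}\chi$, viewed as a representation of $N$. Then for all $z\in\C[N]$,
\[
\limsup_{L\to\infty}\ \sup_{\alpha\in\cA}\|\rho_{\chi_L\circ\alpha}(z)\|\leq\|\lambda_N(z)\|.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Constants in this proof may depend on $W$, $N$ and $\cA$, but not on $L$. Take $\theta$ and $J$ from Lemma \ref{quotient}, and put
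\[
K=K_L=\bigcap_{\alpha\in\cA}\ker(\theta\circ\alpha)\leq N,\qquad n=[N:K],\qquad V=V_L.
\]
Then $K\subset\ker\theta$, which gives (1). Since $\cA$ is a monoid, $\alpha(K)\subset K$ for every $\alpha\in\cA$.

We first bound the index. The factor $\iota$ in \eqref{form} does not affect $\ker(\theta\circ\alpha)$. Apply Lemma \ref{unipotent}(1) to $\theta\circ\beta$ and $\alpha_1$, then to $\theta\circ\beta\circ\alpha_1^{a_1}$ and $\alpha_2$, and so on. It shows that we may assume $a_i<p(2L+1)$ for all $i$. So $K$ is an intersection of $O(L^h)$ kernels of homomorphisms to the $p$-group $1+J$. Hence $n$ is a power of $p$, and
\begin{equation}\label{index}
\log n=O(L^{h+3}).
\end{equation}
Every $\alpha\in\cA$ has a positive power that acts trivially on $H_1(N;\F_p)$. Lemma \ref{unipotent}(2), applied to that power, gives (2).

Next we bound the orbits. If $N$ has $r\geq1$ generators, then $\dim V\leq rn$ by Schreier's lemma. By Lemma \ref{unipotent}(2), each $\alpha_i$ has order at most $prn$ on $V$. Inner automorphisms induce at most $n$ maps on $V$, since $K$ acts trivially. So the number of linear maps of $V$ induced by $\cA$ is at most
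\[
M=n\,|\cF|\,(prn)^h .
\]
Put $m=\lceil\log(Mn)\rceil+L$, and let $D$ be as in Corollary \ref{count}. By \eqref{index}, both $m$ and $D$ are bounded by polynomials in $L$.

Now let $\chi$ be a uniformly random character of $V$. The trace of $\rho_\chi(w)$ is zero if $w\notin K$. If $w\in K$, it equals $\sum_{g\in N/K}\chi(g^{-1}wg)$. By orthogonality of characters,
\[
\E\Tr\rho_\chi(w)=n\,1_{\Phi(K)}(w).
\]
Let $x\in\C[N]$ be nonzero and supported in $B_L$. Since $\Phi(K)\subset\Phi(\ker\theta)$, Corollary \ref{count} gives
\[
\E\|\rho_\chi(x)\|^{2m}\leq\E\Tr\rho_\chi\big((x^*x)^m\big)
=n\sum_{w\in\Phi(K)}(x^*x)^m(w)\leq n\big(D\|x\|_2\big)^{2m}.
\]
For each $\alpha\in\cA$, the character $\chi\circ\alpha$ is again uniform, by (2). Markov's inequality and a union bound over at most $M$ maps give
\begin{equation}\label{prob}
\mathbb{P}\Big(\sup_{\alpha\in\cA}\|\rho_{\chi\circ\alpha}(x)\|>eD\|x\|_2\Big)\leq Mn\,e^{-2m}\leq e^{-2L}.
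\end{equation}

Fix a nonzero $z\in\C[N]$ supported in $B_R$, with $R\geq1$. For $L\geq2R$, apply \eqref{prob} to $x=(z^*z)^k$ with $k=\lfloor L/2R\rfloor$. We have $\|x\|_2\leq\|\lambda_N(x)\|=\|\lambda_N(z)\|^{2k}$. Also $\|\rho(x)\|=\|\rho(z)\|^{2k}$ for every unitary representation $\rho$. So, with probability at least $1-e^{-2L}$,
\[
\sup_{\alpha\in\cA}\|\rho_{\chi\circ\alpha}(z)\|\leq(eD)^{1/2k}\,\|\lambda_N(z)\|.
\]
Here $D$ grows polynomially in $L$ and $k$ grows linearly, so $(eD)^{1/2k}\to1$.

Choose the characters $\chi_L$ independently and uniformly. By the Borel--Cantelli lemma, (3) holds almost surely for all $z$ with coefficients in $\Q(i)$. It then holds for all $z\in\C[N]$, by approximation in $\ell^1(N)$.
\end{proof}

It remains to pass from the fiber to the whole group. We write $\prec$ for weak containment of unitary representations.

\begin{proof}[Proof of Theorem \ref{main}]
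In each case we apply Proposition \ref{key}. We then construct finite quotients $\bar G_L$ of $G$ with the following properties:
\begin{enumerate}
\item[(i)] The image of $N$ in $\bar G_L$ is $\bar N_L$, and both $\bar N_L$ and $V_L$ are normal in $\bar G_L$.
\item[(ii)] Each element of $\bar G_L$ acts on $\bar N_L$, by conjugation, as some element of $\cA$ does.
\item[(iii)] For each $g\neq1$ in $G$, the image of $g$ lies outside $V_L$ for all large $L$.
\end{enumerate}

\emph{Case (a).} Since $N$ is finitely generated, each of its finite index subgroups contains a characteristic one. Replace $N$ by a characteristic finite index subgroup that embeds in a RAAG. The new quotient $G/N$ is an extension of a finite group by a virtually polycyclic group, so it is still virtually polycyclic. We may assume that $N\leq W$, with $p=2$.

Let $\cA$ be the image of $G$ in $\Aut(N)$. Choose a finite index subgroup $G_1\supset N$ of $G$ that acts trivially on $H_1(N;\F_2)$ and has $G_1/N$ polycyclic. Then $G_1=N\langle t_1\rangle\cdots\langle t_j\rangle$ for some $t_1,\dots,t_j\in G_1$. So \eqref{form} holds. For the $\alpha_i$, take the conjugations by $t_1,t_1^{-1},\dots,t_j,t_j^{-1}$. For $\cF$, take the conjugations by a set of left coset representatives of $G_1$.

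The subgroups $K_L$ and $\Phi(K_L)$ are normal in $G$. The group $G/\Phi(K_L)$ is virtually polycyclic, hence residually finite. Enumerate $G=\{g_1,g_2,\dots\}$. Let $\bar G_L$ be a finite quotient of $G/\Phi(K_L)$ that is injective on the finite set formed by $\bar N_L$ and the images of $g_1,\dots,g_L$. Properties (i) and (ii) are clear, and (iii) follows from Proposition \ref{key}(1). Put $N_\infty=N$.

\emph{Case (b).} Choose a prime $p$ that divides neither the order of the torsion subgroup of $H_1(N;\Z)$ nor the determinant of $\varphi$ on $H_1(N;\Q)$. Then $\varphi$ is bijective on $H_1(N;\F_p)$. Let $b$ be its order there. Embed $N$ in a group $W$ for this prime.

Let $\cA$ consist of the maps $\iota\circ\varphi^j$ with $\iota$ inner and $j\geq0$. This is a monoid. It satisfies \eqref{form} with $h=1$, $\alpha_1=\varphi^b$ and $\cF=\{\varphi^j:0\leq j<b\}$. The map $\varphi$ induces an automorphism of $\bar N_L$, of some order $o_L$. So
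\[
\bar G_L=\bar N_L\rtimes_\varphi\Z/(Lo_L)
\]
is a quotient of $G$ that satisfies (i) and (ii).

Let $N_\infty=\bigcup_{k\geq0}t^{-k}Nt^k$. This is an increasing union, and it is the kernel of the natural map $G\to\Z$. An element outside $N_\infty$ has nontrivial image in $\Z/(Lo_L)$ for large $L$. An element of $N_\infty$ is conjugate to an element of $N$. So (iii) follows from Proposition \ref{key}(1).

\emph{Conclusion in both cases.} Let $\pi_L=\Ind_{V_L}^{\bar G_L}\chi_L$, viewed as a representation of $G$. It has finite image. Its character vanishes outside the normal subgroup $V_L$. By (iii), its normalized character at any fixed $g\neq1$ is zero for large $L$. Hence, for $z\in\C[G]$ and every $k\geq1$,
\[
\liminf_{L\to\infty}\|\pi_L(z)\|\geq\big((z^*z)^k(1)\big)^{1/2k}.
\]
The canonical trace on $C_r^*(G)$ is faithful, so the right side tends to $\|\lambda_G(z)\|$ as $k\to\infty$. This is the lower bound.

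For the upper bound, fix a free ultrafilter $\cU$. Let $\pi=(\pi_L)_\cU$ be the resulting representation of $G$ in the norm ultraproduct of the matrix algebras. Represent this ultraproduct faithfully on a Hilbert space.

By (i), (ii) and Mackey's formula, $\pi_L|_N$ is a direct sum of representations $\rho_{\chi_L\circ\alpha}$ with $\alpha\in\cA$. So Proposition \ref{key}(3) gives $\pi|_N\prec\lambda_N$. Every element of $\C[N_\infty]$ is conjugate, by an element of $G$, to an element of $\C[N]$. Conjugation preserves both the norm in $\pi$ and the reduced norm. Therefore $\pi|_{N_\infty}\prec\lambda_{N_\infty}$.

The quotient $G/N_\infty$ is amenable. We now use three standard facts \cite[Appendices E--G]{BHV}: the trivial representation of an amenable group is weakly contained in its regular representation; Fell's absorption identity $\pi\otimes\lambda_{G/H}\cong\Ind_H^G(\pi|_H)$ holds; and induction preserves weak containment. They give
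\[
\pi\prec\pi\otimes\lambda_{G/N_\infty}\cong\Ind_{N_\infty}^G(\pi|_{N_\infty})\prec\Ind_{N_\infty}^G\lambda_{N_\infty}\cong\lambda_G .
\]
Thus $\lim_\cU\|\pi_L(z)\|\leq\|\lambda_G(z)\|$ for all $z\in\C[G]$. Since $\cU$ was arbitrary, the representations $\pi_L$ converge strongly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fbc}]
The group $F_n$ is a RAAG, so Theorem \ref{main}(a) applies.
\end{proof}

For the last two corollaries we use three permanence properties from \cite{GKMP} (the introduction and Lemma 2.4). PFF passes to subgroups. It passes to finite index overgroups. It also passes to the direct product of two PFF groups, provided that one of them is exact.

\begin{proof}[Proof of Corollary \ref{fbq}]
By Bestvina, Feighn and Handel \cite{BFH}, a subgroup of $\Out(F_n)$ with no nonabelian free subgroup is finitely generated and virtually abelian. So the image $\widetilde G$ of $G$ in $\Aut(F_n)$ is an extension of $F_n$ by a virtually polycyclic group. It is PFF by Theorem \ref{main}(a). It is exact, because it is an extension of exact groups \cite[Section 5.1]{BO}. Since $F_n$ has trivial center, the natural map $G\to\widetilde G\times Q$ is injective. Hence $G$ is PFF.
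\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
The fundamental group of such a $3$-manifold has a finite index subgroup $N\rtimes\Z$, where $N$ is the fundamental group of a compact surface. Every such $N$ virtually embeds in a RAAG \cite{CW}. So Theorem \ref{main}(a) applies.

For the second group, put $b=tat^{-1}$. This exhibits it as the ascending HNN extension of the free group on $a,b$ by the injective endomorphism $a\mapsto b$, $b\mapsto a^2$. The determinant on homology is $-2$, so Theorem \ref{main}(b) applies.
\end{proof}

\end{document}
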